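# Finite-time scaling with critical initial slip: Proof and exact scaling functions for the O(N) model with many components

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system driven through a critical point from a nearby nonequilibrium state is expected to obey finite-time scaling combined with the critical initial slip. This expectation has rested on renormalization-group arguments and simulations. Here we prove it for the relaxational O(N) lattice model in three dimensions, and for long-range versions of the model, when $N$ grows at least as the cube of the driving time scale. The proof allows any driving of the temperature and the field within the critical window, and both small and saturated initial magnetizations. The scaling function solves a fractional integral equation, from which we derive each stage of a linear driving. On heating, the memory of the initial state is given exactly by a Lévy stable law. On cooling with a small initial magnetization, a fourth stage precedes the adiabatic one, and we find its crossover function.

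---

The Kibble-Zurek mechanism (KZM) [1,2] describes a system whose distance $\varepsilon$ to a critical point is swept at a rate $R$. A system that starts far away first follows equilibrium. It then falls out of equilibrium for a time $\tau\sim|R|^{-z/r_T}$ and acquires a length $\hat\xi\sim\tau^{1/z}$. Here $r_T=z+1/\nu$, and $z$ and $\nu$ are the dynamic and correlation-length exponents. Finite-time scaling (FTS) [3] turns this estimate into scaling forms for general observables.

The first stage is missing if the sweep begins at a small $\varepsilon_0$ from a state with short correlations. Without driving, such a state shows the critical initial slip [4], in which a small magnetization $M_0$ grows as $M_0t^\theta$. Huang, Yin, Hu, and Zhong [5] proposed that with driving

$$M(t,R,M_0,\varepsilon_0)=b^{-\beta/\nu}M\big(tb^{-z},Rb^{r_T},U(M_0,b),\varepsilon_0b^{1/\nu}\big),\tag{1}$$

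where $b$ is a rescaling factor and $U$ a characteristic function [6]. They inferred a relaxation–FTS–adiabatic scenario and supported it by simulating the two-dimensional Ising model. The theory has since been extended to other protocols and initial states [7] and to quantum systems [8]. To our knowledge, however, Eq. (1) has not been proved for any model with $\theta\ne0$, nor has its scaling function been computed. Can it be derived from a microscopic dynamics? If so, do the three stages follow?

Separate parts of the problem have been treated at $N=\infty$. The undriven slip is solved [4,9] by means of a linear equation for $1/M^2$ [10]. Volterra equations are known for time-dependent temperatures [11] and fields [12] and for long-range couplings [13]. Scaling functions have been found for ramps that start in equilibrium far from the critical point [14,15], and slow cooling is known to end in coarsening [16]. Rigorous results on the approach to $N=\infty$ [17,18] concern fixed times or noncritical parameters, so they do not reach a diverging $\tau$.

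Here we prove Eq. (1), with nonclassical exponents, for a local O(N) lattice dynamics in the joint limit $\tau\to\infty$, $N\gtrsim\tau^3$. We also determine its scaling function. The comparison with a Gaussian field under a common noise is taken from Ref. [17]. The new ingredients are a positivity bound on the driven response and a barrier argument, which together control this comparison up to the time $\tau$.

As an example, consider heating from the critical point in three dimensions. We find $M\propto R^{1/6}\mathcal M(s)$ with $s\propto R^{2/3}t$. For a rescaled initial magnetization $0<U<1$, the function $\mathcal M$ first rises as $s^{1/4}$ and finally decays as

$$\mathcal M\simeq U\left[\frac{(2/3)^{1/3}}{\Gamma(1/3)}(1-U^2)+\frac23U^2\right]^{-1/2}\frac{e^{-s^3/6}}{(4\pi s)^{1/4}}.\tag{2}$$

Throughout, $\simeq$ means that the ratio of the two sides tends to one.

We first state the scaling theorem and its consequences for each stage, and then give the proofs.

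Let $\phi_x\in\mathbb R^N$, $x\in\mathbb Z^d$, obey

$$\dot\phi_x=\Delta\phi_x-\Big[r_c+\varepsilon(t)+\frac uN|\phi_x|^2\Big]\phi_x+\sqrt N\,h(t)\,\mathbf e+\zeta_x .\tag{3}$$

Here $u>0$, $\mathbf e$ is the first unit vector, and the components of $\zeta_x$ are independent white noises with correlation $2\delta(t-t')$. As usual, $\varepsilon$ stands for $T-T_c$. The coupling is $\Delta\phi_x=\sum_{x'}J_{x'}(\phi_{x+x'}-\phi_x)$, with summable $J_x=J_{-x}\geq0$. We assume that $\omega(q)=\sum_xJ_x(1-\cos q\cdot x)$ vanishes in the Brillouin zone only at $q=0$, where $\omega\simeq|q|^z$, and that

$$\alpha\equiv d/z-1\in(0,1).$$

Nearest-neighbor couplings in $d=3$ give $z=2$ and $\alpha=1/2$. Couplings $J_x\propto|x|^{-d-z}$ give further examples in $d=1,2,3$. We set $r_c=-u\int_q1/\omega$, where $\int_q$ is the normalized integral over the zone.

The initial state is $\phi_x(0)=\sqrt NM_0\mathbf e+\chi_x$, with $M_0$ bounded. The components of $\chi$ are independent copies of one centered, translation-invariant field that satisfies $\langle\exp\sum_xa_x\chi_x\rangle\le\exp(\kappa\sum_xa_x^2)$. Its spectral density therefore obeys $S_0(q)\le2\kappa$. Independent random signs qualify, as do Gaussian fields with bounded spectrum. Picard iteration, with the dissipative on-site drift treated exactly, gives a unique solution of Eq. (3) with moments bounded in $x$. This solution is translation invariant. We define $M=\langle\mathbf e\cdot\phi_x\rangle/\sqrt N$ and

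$$B=\int_{\mathbb R^d}\frac{d^dq}{(2\pi)^d}\Big[\frac1{|q|^z}-\frac1{|q|^z+1/2}\Big],\qquad \Lambda=\frac1{2u}+\int_q\frac{S_0}{2\omega}.$$

For two bounded, piecewise continuous functions $\mathcal E$ and $\mathcal H$ on $[0,s_m]$, put

$$\varepsilon(t)=\frac{uB}{\tau^{\alpha}}\mathcal E\Big(\frac t\tau\Big),\qquad h(t)=\frac{\sqrt B}{\tau^{1+\alpha/2}}\mathcal H\Big(\frac t\tau\Big),\qquad U_\tau=\frac{M_0}{\sqrt{M_0^2+\Lambda/\tau}}.\tag{4}$$

We write $k(s)=s^{\alpha-1}/\Gamma(\alpha)$ and use $*$ for convolution in time.

Our main result is the following. *There is a constant $C_1$, depending on the model, the protocol, and the bound on $M_0$, such that if $\tau\to\infty$ with $N\ge C_1\tau^3$ and $U_\tau\to U\in[-1,1]$, then*

$$\frac{\tau^{\alpha/2}}{\sqrt B}M(\tau s)\to\mathcal M(s)=\frac{y(s)}{\sqrt{\gamma(s)}}\tag{5}$$

*uniformly on compact subsets of $(0,s_m]$. The pair $(\gamma,y)$ is the unique solution, with $\gamma/k$ nonnegative and bounded, of*

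$$\gamma=(1-U^2)k+k*(y^2+\mathcal E\gamma),\qquad y=U+\int_0^s\mathcal H\sqrt\gamma .\tag{6}$$

*Moreover, let $\hat\xi=\tau^{1/z}$ and $\phi_F=\hat\xi^{-d}\sum_xF(x/\hat\xi)\phi^j_x(\tau s)$. Here $j\ge2$ labels a transverse component, and $F$ is real with a smooth, compactly supported Fourier transform $\hat F$. Then*

$$\tau^\alpha\langle\phi_F^2\rangle\to\int\frac{d^dq}{(2\pi)^d}|\hat F|^2\mathcal S,\qquad \mathcal S(q,s)=\frac2{\gamma(s)}\int_0^se^{-2|q|^z(s-s')}\gamma(s')\,ds'.\tag{7}$$

The time $\tau$ enters only through powers. Equation (5) is therefore the scaling relation (1), extended to all protocols, with

$$\nu z=1/\alpha,\qquad\beta=1/2,\qquad\theta=(1-\alpha)/2,\qquad r_T=z(1+\alpha).$$

The variable $U_\tau$ plays the role of the characteristic function. Under $\tau\to b^z\tau$ it flows as $U\to Ub^{z/2}[1+U^2(b^z-1)]^{-1/2}$, with a disordered fixed point at $0$ and saturated ones at $\pm1$. The initial correlations enter only through the number $\Lambda$.

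To obtain the stages, take $h=0$ and $\varepsilon=\varepsilon_0+Rt$. Choosing $\tau=(uB/|R|)^{1/(1+\alpha)}$ gives $\mathcal E=\mathcal E_0\pm s$ for heating and cooling, respectively. Equation (6) is then linear, and

$$\mathcal M=U\big[(1-U^2)\gamma_0+U^2\gamma_1\big]^{-1/2},\tag{8}$$

where $\gamma_0$ and $\gamma_1$ are the solutions for $U=0$ and $U=1$.

The relaxation stage is $s\ll1$. Since $k*[s^{a-1}/\Gamma(a)]=s^{a+\alpha-1}/\Gamma(a+\alpha)$, iterating Eq. (6) yields series that converge for all $s$. With $\alpha_j=\alpha+j$,

$$\gamma_j=\frac{s^{\alpha_j-1}}{\Gamma(\alpha_j)}\Big[1+\frac{\Gamma(\alpha_j)}{\Gamma(\alpha_j+\alpha)}\mathcal E_0s^\alpha\pm\frac{\Gamma(\alpha_j+1)}{\Gamma(\alpha_j+1+\alpha)}s^{1+\alpha}+\cdots\Big].\tag{9}$$

Thus $\mathcal M\propto s^\theta$ for $0<|U|<1$, and $\mathcal M\propto s^{-\beta/\nu z}$ for $|U|=1$. Equation (9) fixes the coefficients of the driving-induced deviations, which are left open in Eqs. (3) and (4) of Ref. [5]. The relative deviations for saturated and for small $M_0$ have the universal ratio $(1+\alpha)/(1+2\alpha)$.

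The FTS stage is $s\sim1$. There $M\propto|R|^{\beta/\nu r_T}$, and Eq. (7) shows that correlations extend over $\hat\xi\propto|R|^{-1/r_T}$. The Kibble-Zurek length therefore appears without any initial adiabatic stage. More precisely, the small-$q$ expansion of $\mathcal S$ defines a length $\xi$ by

$$\xi^z=2\tau\int_0^s(s-s')\gamma(s')\,ds'\Big/\int_0^s\gamma(s')\,ds'.$$

The late stage involves $W(p)=p^{1+\alpha}/(1+\alpha)$ and the two functions

$$Y(\mathcal E)=\int_0^\infty e^{p\mathcal E-W(p)}dp,\qquad \varrho(\mathcal E)=\int_{-i\infty}^{i\infty}\frac{dp}{2\pi i}\,e^{W(p)-p\mathcal E}.$$

The function $\varrho$ is the density of a Lévy stable law of index $1+\alpha$. For heating, as $s\to\infty$,

$$\gamma\simeq\Big[(1-U^2)\varrho(\mathcal E_0)+U^2\int_{\mathcal E_0}^\infty\varrho\Big]Y(\mathcal E),\qquad Y\simeq\sqrt{\frac{2\pi}\alpha}\,\mathcal E^{\frac{1-\alpha}{2\alpha}}\exp\frac{\alpha\,\mathcal E^{1+1/\alpha}}{1+\alpha}.\tag{10}$$

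The bracket contains all the memory of the initial condition. Integrating Eq. (10) gives $\xi^z\simeq2\tau\mathcal E^{-1/\alpha}$, the equilibrium value, so this stage is adiabatic. Equation (2) is the case $\alpha=1/2$, $\mathcal E_0=0$.

For cooling we find instead, uniformly in $U\neq0$ as $s\to\infty$,

$$\mathcal M^2\simeq\frac{s}{1+(s_*/s)^{1+\alpha}},\qquad s_*^{1+\alpha}=\frac{\alpha Y(\mathcal E_0)}{\Gamma(1-\alpha)}\,\frac{1-U^2}{U^2}.\tag{11}$$

The equilibrium value $\mathcal M^2\simeq s$ is reached only for $s\gg s_*$. When $U$ is small or $\mathcal E_0$ is large, a fourth stage $1\ll s\ll s_*$ therefore intervenes. It is the coarsening of Ref. [16], during which the initial magnetization is amplified a second time, as $\mathcal M\propto Us^{1+\alpha/2}$. In three dimensions it lasts until $t_*\propto|M_0|^{-4/3}|R|^{-2/9}$ at fixed $\mathcal E_0$. For $M_0=0$ it never ends. In either case $\xi^z\simeq2t$ at late times.

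A driven field is covered as well. For $\varepsilon=0$ and $h=h_0+R_ht$ with $R_h>0$, we choose $\tau=(\sqrt B/R_h)^{2/(4+\alpha)}$, so that $\mathcal H=\mathcal H_0+s$. Equation (6) is now nonlinear. Still, for all $U$ and $\mathcal H_0$,

$$\mathcal M\simeq(2\mathcal H)^{\alpha/(2+\alpha)}\qquad(s\to\infty),\tag{12}$$

which is the equilibrium critical isotherm, including its amplitude.

We now prove these statements. Below, $C$ denotes positive constants independent of $\tau$ and $N$, and $\tau$ is large.

Firstly, we construct the Gaussian field for the comparison and bound its response. Let $\Psi$ solve Eq. (3) with the same initial data and noise, but with the bracket replaced by $m(t)=r_c+\varepsilon+uc(t)$, where $c=\langle|\Psi_x|^2\rangle/N$. Put

$$g=e^{2\int_0^tm},\qquad\psi=M_0+\int_0^th\sqrt g,\qquad P=\int_qe^{-2\omega t},\qquad D=\int_qS_0e^{-2\omega t}.$$

Solving mode by mode gives $\langle\Psi_x\rangle=\sqrt N\mathbf e\,\psi/\sqrt g$ and

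$$cg=\psi^2+D+2P*g,\qquad\dot g=2(r_c+\varepsilon+uc)g,\qquad g(0)=1.\tag{13}$$

These equations have a local solution by contraction. Itô's formula gives $\dot c\le-2(r_c+\varepsilon+uc)c+2|h|\sqrt c+2$. Hence $c$ and $|m|$ are at most $C$, and the solution is global, with $g>0$. We have $D\le2\kappa P\le C(1+t)^{-1-\alpha}$. We also have $P\le Cg$: for $t\le1$ this follows from $|m|\le C$, and for $t\ge1$ from $cg\ge2P(t)\int_0^1g$.

In Laplace space, the constant-coefficient part of Eq. (13) multiplies $g$ by

$$\Phi(p)=\frac p{2u}+\int_q\frac{p}{\omega(p+2\omega)},\qquad\Phi(p)\simeq Bp^\alpha\quad(p\to0).$$

For $\lambda\ge0$, $\Phi+\lambda$ is a complete Bernstein function, and the reciprocal of such a function is a Stieltjes function [19]. Thus $1/(\Phi+\lambda)$ is the Laplace transform of a positive decreasing function $K_\lambda$ with $K_\lambda(0)=2u$. For every $\lambda\geq0$, Eq. (13) gives

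$$g=K_\lambda*\big[\delta(t)/2u+D+\psi^2+(\lambda+\varepsilon/u)g\big].\tag{14}$$

For $\lambda=\ell B\tau^{-\alpha}$, the Laplace transform of $B\tau^{1-\alpha}K_\lambda(\tau s)$ tends to $1/(p^\alpha+\ell)$. This is the transform of a positive decreasing Mittag-Leffler kernel $k_\ell$, with $k_0=k$ and $k_\ell\simeq k$ as $s\to0$. By monotonicity and the continuity theorem for Laplace transforms [20], the rescaled kernel converges to $k_\ell$ locally uniformly on $s>0$, and its integral over $[0,s_m]$ stays bounded. In particular, $K_0(t)\simeq k(t)/B$ for large $t$.

Now choose $\ell=\sup|\mathcal E|$. The bracket in Eq. (14) is then a positive measure. If $I$ is its mass on $[0,t]$, then $g(t)\ge IK_\lambda(t)$ and $\int_0^tg\le I\int_0^tK_\lambda$. Dividing these inequalities gives

$$\int_0^tg\le C\tau g(t)\qquad(t\le s_m\tau).\tag{15}$$

Secondly, we take the scaling limit of $\Psi$. With $Z=\Lambda+M_0^2\tau$, define $\gamma_\tau$ and $y_\tau$ by

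$$g(\tau s)=Z\tau^{\alpha-1}\gamma_\tau(s)/B,\qquad\psi(\tau s)=\sqrt{Z/\tau}\,y_\tau(s).$$

Then $\psi/\sqrt g=\sqrt B\tau^{-\alpha/2}y_\tau/\sqrt{\gamma_\tau}$, and Eq. (14) with $\lambda=0$ becomes

$$\gamma_\tau=j_\tau+k^\tau*(y_\tau^2+\mathcal E\gamma_\tau),\qquad y_\tau=U_\tau+\int_0^s\mathcal H\sqrt{\gamma_\tau}.\tag{16}$$

Here $k^\tau(s)=B\tau^{1-\alpha}K_0(\tau s)$ and $j_\tau(s)=B\tau^{1-\alpha}Z^{-1}(K_0/2u+K_0*D)(\tau s)$. In $K_0*D$, the part where $D$ has an argument above $t/2$ is $O(1/t)$. Dominated convergence applied to the rest gives $K_0/2u+K_0*D\simeq\Lambda K_0$. Since $\Lambda/Z=1-U_\tau^2$, we obtain $j_\tau\to(1-U^2)k$. Both $j_\tau$ and $k^\tau$ are at most $Ck$.

We use Gronwall's inequality in the following form, which follows by iteration. If $f$ and $f_0$ are nonnegative and integrable and $f\le f_0+Ck*f$, then $f\le f_0+C'k*f_0$ on $[0,s_m]$.

Let $G=\int_0^s\gamma_\tau$. The Cauchy-Schwarz inequality gives $y_\tau^2\le C(1+G)$, and integrating Eq. (16) then gives $G\le C+Ck*G$. Hence $G$ and $y_\tau$ are bounded. Equation (16) now yields $\gamma_\tau\le Ck+Ck*\gamma_\tau$, so $\gamma_\tau\le Ck$.

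It follows that the functions $y_\tau$ are equicontinuous. On compact subsets of $(0,s_m]$, $\gamma_\tau$ differs by $o(1)$ from $(1-U^2)k+k*(y_\tau^2+\mathcal E\gamma_\tau)$, which is equicontinuous there. By the Arzelà-Ascoli theorem, every sequence has a convergent subsequence. By dominated convergence, its limit solves Eq. (6).

For uniqueness, rewrite any solution as $\gamma=(1-U^2)k_\ell+k_\ell*[y^2+(\ell+\mathcal E)\gamma]$. Since $y$ is continuous and $y(0)=U$,

$$\gamma(s)\ge k_\ell(s)\Big[1-U^2+\int_0^sy^2\Big]\ge s^\alpha/C.\tag{17}$$

For two solutions put $f=|\gamma-\tilde\gamma|$ and $A(s)=\int_0^ss'^{-\alpha/2}f\,ds'$, which is finite because $f\le Ck$. By Eq. (17), $|y^2-\tilde y^2|\le CA$, and so $f\le Ck*(f+A)$. Gronwall's inequality and the monotonicity of $A$ give $f\le Cs^\alpha A$. Thus $A'\le CA$ with $A(0)=0$, and $f=0$.

This proves Eq. (5) for $\Psi$. Its structure factor is $[S_0e^{-2\omega t}+2e^{-2\omega t}*g]/g$. The first term is $O(\tau^{1-\alpha})$. At wave vector $q/\hat\xi$, the second term divided by $\tau$ tends to $\mathcal S$. Poisson summation and $\tau\hat\xi^{-d}=\tau^{-\alpha}$ then give Eq. (7) for $\Psi$.

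Thirdly, we pass to finite $N$. At each site define

$$\delta\phi=\phi-\Psi,\qquad w=\frac{|\delta\phi|^2}N,\qquad\sigma=\frac{|\phi|^2}N-c,\qquad\eta=\frac{|\Psi|^2}N-c.$$

The noise cancels in $\partial_t\delta\phi=\Delta\delta\phi-m\,\delta\phi-u\sigma\phi$, and $\delta\phi(0)=0$. Using $2\delta\phi\cdot\Delta\delta\phi\le\Delta|\delta\phi|^2$ and $2\delta\phi\cdot\phi/N=\sigma+w-\eta$, we get

$$\dot w\le\Delta w-2mw+uQ,\qquad Q=-\sigma(\sigma+w-\eta).\tag{18}$$

Maximizing over $\sigma$, or alternatively using $\sigma\ge-c$, gives two bounds:

$$Q\le(w-\eta)^2/4,\qquad Q\le\eta^2/4+cw.\tag{19}$$

The second alone would let errors grow as $e^{Ct}$. The first shows that this does not happen while $w$ and $\eta$ are small.

The fluctuating parts of the $N$ components of $\Psi_x$ are independent and sub-Gaussian, with variance proxy $2(\kappa P+P*g)/g\le C$. Also $\psi^2/g\le c\le C$. Bernstein's inequality [21] therefore gives

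$$\mathrm{Prob}(|\eta|>a)\le4e^{-Na^2/C}\quad(0<a\le1),\qquad\langle\eta^4\rangle\le C.\tag{20}$$

We introduce the barrier $\bar w=ua^2g^{-1}\int_0^tg$, which solves $\dot{\bar w}=-2m\bar w+ua^2$. Take $a=a_0/\tau$ with $a_0$ a small constant. Equation (15) then ensures $\bar w\le a\le1/2$. Wherever $w>\bar w$,

$$Q\le a^2+C(w-\bar w)+C(1+\eta^2)\mathbf 1_{|\eta|>a}.\tag{21}$$

There are three cases to check.

- If $|\eta|\le a$ and $w\le1$, use the first bound in Eq. (19) with $|w-\eta|\le2a+(w-\bar w)$.
- If $|\eta|\le a$ and $w>1$, use the second bound with $w\le2(w-\bar w)$.
- If $|\eta|>a$, use the second bound with $w\le(w-\bar w)+1/2$.

Let $w_+=\max(w-\bar w,0)$. Since $J_x\ge0$, we have $\mathbf 1_{w>\bar w}\Delta w\le\Delta w_+$. Equations (18) and (21) thus give

$$\dot w_+\le\Delta w_++Cw_++C(1+\eta^2)\mathbf 1_{|\eta|>a}.$$

The average of $\Delta w_+$ vanishes by translation invariance. Equation (20), the Cauchy-Schwarz inequality, and integration in time yield

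$$\langle w\rangle\le\frac{a_0}\tau+C\exp\Big(C\tau-\frac{a_0^2N}{C\tau^2}\Big)\le\frac C\tau\tag{22}$$

for $t\le s_m\tau$, provided that $N\ge C_1\tau^3$ with $C_1$ large enough.

Consequently $|M-\psi/\sqrt g|\le\langle w\rangle^{1/2}\le C\tau^{-1/2}$. This is $o(\tau^{-\alpha/2})$, because $\alpha<1$. By symmetry, each transverse component of $\delta\phi_x$ has mean square at most $N\langle w\rangle/(N-1)$. The weights in $\phi_F$ have a bounded absolute sum, so $\phi_F-\Psi_F$ is also $O(\tau^{-1/2})$ in root mean square. This completes the proof of Eqs. (5)–(7).

Fourthly, we derive the late stages of the thermal ramps. For $\mathcal H=0$, Eq. (6) reads $\gamma=k*(\Sigma+\mathcal E\gamma)$, with $\Sigma(s)=(1-U^2)\delta(s)+U^2\mathbf 1_{s>0}$. Let $X_v$ be the increasing stable process with $\langle e^{-pX_v}\rangle=e^{-vp^\alpha}$. Then $k*f(s)=\int_0^\infty\langle f(s-X_v)\rangle dv$ for any $f$ that vanishes at negative arguments. Because the increments of $X$ are independent, the iterated series sums to the Feynman-Kac formula

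$$\gamma(s)=\int_0^\infty dv\,\Big\langle e^{\int_0^v\mathcal E(s-X_{v'})dv'}\,\Sigma(s-X_v)\Big\rangle.\tag{23}$$

For heating, $\mathcal E(s-X)=\mathcal E(s)-X$, and $\langle\exp(-\int_0^vX_{v'}dv'-pX_v)\rangle=e^{W(p)-W(p+v)}$. Hence

$$\gamma(s)=\int_0^\infty dv\,e^{v\mathcal E-W(v)}\langle\Sigma(s-\tilde X_v)\rangle,\qquad\langle e^{-p\tilde X_v}\rangle=e^{-\int_0^v[(p+v')^\alpha-v'^\alpha]dv'},\tag{24}$$

where $\tilde X_v$ has the reweighted law of $X_v$.

Let $p$ be imaginary. As $v\to\infty$,

$$\langle e^{p(v^\alpha-\tilde X_v)}\rangle=e^{W(p)+O(|p|^2v^{\alpha-1})}.$$

The real part of $(p+v')^\alpha$ is at least $v'^\alpha$ and at least $|p|^\alpha\cos(\pi\alpha/2)$. For $v\ge1$, this characteristic function is therefore bounded in modulus by the integrable function $\exp[1-|p|^\alpha\cos(\pi\alpha/2)]$. So the density of $v^\alpha-\tilde X_v$ is uniformly bounded for $v\geq1$ and converges uniformly to $\varrho$.

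Laplace's method gives the stated form of $Y$. It also shows that the weight $e^{v\mathcal E-W(v)}/Y(\mathcal E)$ concentrates where $|v^\alpha-\mathcal E|$ is of order $\mathcal E^{(\alpha-1)/2\alpha}$, which tends to zero. By Eq. (23), the region $v<1$ contributes only $O(s^\alpha e^{\mathcal E})$. Writing

$$s-\tilde X_v=(v^\alpha-\tilde X_v)-\mathcal E_0+(\mathcal E-v^\alpha),$$

we see that $\gamma/Y\to\int\varrho(\mathcal E')\Sigma(\mathcal E'-\mathcal E_0)\,d\mathcal E'$. This is Eq. (10).

For cooling, $\mathcal E\le\mathcal E_0$, so Eq. (23) shows that $\gamma$ grows at most exponentially. Its Laplace transform obeys $(p^\alpha-\mathcal E_0)\hat\gamma-\hat\gamma'=\hat\Sigma$, with $\hat\Sigma=1-U^2+U^2/p$. The solution that decays at large $p$ is

$$\hat\gamma(p)=\int_0^\infty dv\,\hat\Sigma(p+v)\,e^{\mathcal E_0v-\int_0^v(p+v')^\alpha dv'}=e^{W(p)-\mathcal E_0p}\int_p^\infty e^{\mathcal E_0p'-W(p')}\hat\Sigma(p')\,dp'.\tag{25}$$

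In a sector slightly wider than the right half-plane, $\mathrm{Re}(p+v')^\alpha\ge(|p|+v')^\alpha/C$. The first form thus shows that $\hat\gamma$ is analytic there and is $O(|p|^{-\alpha})$ at infinity. We may therefore bend the inversion contour to the left and invert the small-$p$ expansion term by term, by Watson's lemma for loop integrals [22]. The second form gives

$$\hat\gamma_0=\text{polynomial}+Y(\mathcal E_0)W(p)+O(p^{2+\alpha}),\qquad\hat\gamma_1=-\ln p+\text{const}+O(p\ln p).$$

Hence $\gamma_0\simeq\alpha Y(\mathcal E_0)s^{-2-\alpha}/\Gamma(1-\alpha)$ and $\gamma_1\simeq1/s$. Inserting these into Eq. (8) proves Eq. (11), and integrating them gives $\xi^z\simeq2t$.

Finally, we treat the field ramp. Equation (17) with $\ell=0$ gives $\gamma\ge s^{\alpha-1}/C$ for $s\ge1$. Since $y'=\mathcal H\sqrt\gamma$, the function $y$ eventually increases to infinity. At late times put $\mu=y'/y=\mathcal H/\mathcal M>0$. Dividing Eq. (6) by $y^2(s)$ gives

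$$\frac{\mu^2}{\mathcal H^2}=\int_0^1k(v)\,e^{-2\int_{s-v}^s\mu}\,dv+O\Big(s^\alpha e^{-2\int_{s-1}^s\mu}\Big).\tag{26}$$

Positivity of $\mu$ implies $\mu\le Cs^{1+\alpha/2}$. Inserting this bound into the integral gives $\mu\ge s^{1-\alpha/2-\alpha^2/4}/C\ge s^{1/4}/C$. The remainder in Eq. (26) is therefore smaller than any power of $1/s$.

Define $\mu_*$ by $\mu_*^2/\mathcal H^2=(2\mu_*)^{-\alpha}$, and let $L=\ln(\mu/\mu_*)$, which is $O(\ln s)$. In the integral, bound $\mu$ by its extreme values on $[s-1,s]$ and use $\int_0^\infty k(v)e^{-2\mu v}dv=(2\mu)^{-\alpha}$. This gives

$$|L(s)|\le\frac\alpha2\max_{[s-1,s]}|L|+o(1).$$

Since $\alpha/2<1$, iterating $\lfloor s/2\rfloor$ times shows that $L\to0$. Hence $\mathcal M\simeq\mathcal H/\mu_*$, which is Eq. (12).

The theorem requires $N$ to grow with $\tau$. For fixed $N$ we have only a perturbative statement, which is not part of the proof. Take $h=0$, $M_0\to0$, and short-range couplings in $d=4-\epsilon$. At one loop, the only correction to $M/M_0$ is the tadpole. At the fixed point it equals $\epsilon(N+2)/(N+8)$ times a functional of the protocol that does not depend on $N$. This functional is fixed by the case $N=\infty$, where $1-\alpha=\epsilon/2$. To first order in $\epsilon$, therefore, $M/M_0\propto\gamma_0^{-1/2}$ for every $N$, including the Ising case, with $\alpha=1-\epsilon(N+2)/[2(N+8)]$. This reproduces the known $\theta=\epsilon(N+2)/[4(N+8)]$ [4].

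In summary, we have proved finite-time scaling with critical initial slip for an interacting lattice dynamics with nonclassical exponents. The result holds for arbitrary near-critical protocols, in the joint limit of slow driving and many components. The scaling function is determined by Eq. (6). The three stages proposed in Ref. [5] follow, with exact amplitudes, for heating, and the adiabatic stage is proved for a driven field as well. Cooling adds the stage described by Eq. (11). Since the model has no stable topological defects at large $N$, what we establish is the length $\hat\xi$ and not a defect count. A proof at fixed $N$, and in particular for the two-dimensional Ising model, remains open.

---

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] W. H. Zurek, Nature **317**, 505 (1985).

[3] S. Gong, F. Zhong, X. Huang, and S. Fan, New J. Phys. **12**, 043036 (2010).

[4] H. K. Janssen, B. Schaub, and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

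[5] Y. Huang, S. Yin, Q. Hu, and F. Zhong, arXiv:1503.02762.

[6] B. Zheng, Phys. Rev. Lett. **77**, 679 (1996).

[7] B. Feng, S. Yin, and F. Zhong, arXiv:1604.04345.

[8] S. Yin, C.-Y. Lo, and P. Chen, arXiv:1607.01840; S. Yin, arXiv:2605.30938.

[9] U. Ritschel and H. W. Diehl, arXiv:cond-mat/9409057.

[10] Z. Rácz and T. Tél, Phys. Lett. A **60**, 3 (1977).

[11] A. Picone, M. Henkel, and J. Richert, arXiv:cond-mat/0210330.

[12] M. Paessens and M. Henkel, arXiv:cond-mat/0306171.

[13] F. Baumann, S. B. Dutta, and M. Henkel, arXiv:cond-mat/0703445.

[14] A. Chandran, A. Erez, S. S. Gubser, and S. L. Sondhi, Phys. Rev. B **86**, 064304 (2012).

[15] S. Scopa, arXiv:1611.04367.

[16] G. Biroli, L. F. Cugliandolo, and A. Sicilia, arXiv:1001.0693.

[17] H. Shen, S. Smith, R. Zhu, and X. Zhu, arXiv:2005.09279.

[18] W. Ye and R. Zhu, arXiv:2509.13817.

[19] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012), Theorem 7.3.

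[20] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Chap. XIII.

[21] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, Cambridge, 2018), Chap. 2.

[22] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 4.
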